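# The Constant Term of the ABJM Twisted Index from the Bethe Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The black hole contribution to the topologically twisted index of $U(N)_k\times U(N)_{-k}$ ABJM theory has been fitted numerically to all orders in $1/N$, and a closed form for its $N$-independent term has been conjectured at the superconformal point. We derive this term from the Bethe equations, for every level $k$ and arbitrary magnetic fluxes, along the line of real chemical potentials that preserves $SU(2)\times SU(2)$. It is a finite combination of constant map functions. We prove that the Bethe solution exists at large $N$ and that the remaining corrections are exponentially small. At the superconformal point the result proves the formula conjectured by Hong and Hosseini.

## 1 Introduction

A count of black hole microstates is tested most sharply by its smallest terms. The area law follows from classical gravity, and the logarithmic correction is fixed by the massless fields. The term of order one depends on the whole one-loop determinant. In this work we compute that term in the index that describes magnetically charged AdS$_4$ black holes.

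Benini, Hristov and Zaffaroni showed that one Bethe vacuum of the topologically twisted index [1] of ABJM theory accounts for the entropy at order $N^{3/2}$ [2]. Liu, Pando Zayas, Rathee and Zhao found numerical evidence for a correction $-\frac12\log N$, and explained why the ends of the eigenvalue distribution obstruct a direct $1/N$ expansion [3]. They later reproduced the logarithm in supergravity [4]. Bobev, Hong and Reys then inferred all the $N$-dependent perturbative terms from numerical data [5, 6].

The constant term has been harder to obtain. Hong [7] and Hosseini [8] independently reconstructed it at the superconformal point from high-precision numerics. Away from that point, [7] records only the $k^2$ and $\log k$ terms of its large-$k$ expansion. We are not aware of a derivation of the constant from the Bethe equations at general $k$.

Here we derive it on the whole $SU(2)\times SU(2)$ invariant line, which passes through the superconformal point. On this line the Bethe equations can be solved explicitly near each end of the distribution. The $N$-dependent terms of [5, 6] come out of the same computation. Our statements concern the modulus of the contribution of this vacuum, and we do not study the sum over vacua.

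In section 2 we state the result and construct the Bethe roots up to exponentially small errors. Section 3 evaluates the Jacobian and shows that an exact solution lies nearby. In section 4 we assemble the index, and section 5 compares it with earlier work.

## 2 The topologically twisted index beyond the logarithmic term

The index on $S^1\times S^2$ depends on fugacities $y_a=e^{i\Delta_a}$ and fluxes $n_a$, with $\sum_a\Delta_a=2\pi$ and $\sum_an_a=2$. It is a sum over solutions of the Bethe Ansatz equations (BAE)

$$x_i^k\prod_{j=1}^ND(\tilde x_j/x_i)=1,\qquad \tilde x_j^k\prod_{i=1}^ND(\tilde x_j/x_i)=1,\qquad D(\xi)=\frac{(1-y_3\xi)(1-y_4\xi)}{(1-\xi/y_1)(1-\xi/y_2)}. \tag{2.1}$$

Each solution contributes [2]

$$Z=\frac{\prod_ay_a^{-N^2n_a/2}}{\det\mathbb B}\,\frac{\prod_ix_i^N\tilde x_i^N\prod_{i\ne j}(1-x_i/x_j)(1-\tilde x_i/\tilde x_j)}{\prod_{i,j}\prod_{a=1,2}(\tilde x_j-y_ax_i)^{1-n_a}\prod_{a=3,4}(x_i-y_a\tilde x_j)^{1-n_a}}, \tag{2.2}$$

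where $\mathbb B$ is the Jacobian of the logarithms of the left sides of (2.1) with respect to $\log x_i$ and $\log\tilde x_j$.

### 2.1 The main result

We take

$$\Delta_1=\Delta_2=\Delta,\qquad\Delta_3=\Delta_4=\pi-\Delta,\qquad0<\Delta<\pi, \tag{2.3}$$

and define

$$\kappa=\frac{k\Delta}\pi,\qquad\kappa'=k-\kappa,\qquad\nu=\frac k2(n_1+n_2),\qquad\nu'=k-\nu,$$

$$\hat N=N-\frac k{24}+\frac1{6\kappa}+\frac1{6\kappa'},\qquad L=\pi\sqrt{2\hat N/k}. \tag{2.4}$$

We also need the constant map function of the three-sphere free energy [9, 10],

$$A(k)=\frac{2\zeta(3)}{\pi^2k}\Big(1-\frac{k^3}{16}\Big)+\frac{k^2}{\pi^2}\int_0^\infty\frac{t\log(1-e^{-2t})}{e^{kt}-1}\,dt. \tag{2.5}$$

**Theorem.** *Fix $k\ge1$, $\Delta$ and the fluxes. For all sufficiently large $N$, the BAE have a solution with $\det\mathbb B\neq0$ that approaches the eigenvalue distribution of [2]. For some $c>0$, its contribution satisfies*

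$$\mathrm{Re}\log Z=-\frac{\nu\kappa'+\nu'\kappa}{3\pi^2}L^3+\frac{k^2+\nu\kappa'+\nu'\kappa}{6\kappa\kappa'}L-\frac12\log\hat N+f_0+O(e^{-c\sqrt N}), \tag{2.6}$$

*where*

$$\begin{aligned}f_0&=\frac{\zeta(3)}{4\pi^2}k^2+\frac12\log\frac{\kappa\kappa'}{8k^3}+E(\kappa,\nu)+E(\kappa',\nu'),\\ E(\kappa,\nu)&=(k+\nu)\Big[\frac12A\Big(\frac4\kappa\Big)-A\Big(\frac2\kappa\Big)\Big]-2A(2\kappa).\end{aligned} \tag{2.7}$$

The first three terms of (2.6) are those proposed in [5, 6]. The new formula is (2.7).

Below, $X\simeq Y$ means $X-Y=O(e^{-cL})$ for some $c>0$. Factors bounded by a power of $L$ are called polynomially bounded, and can be absorbed in such errors. Subscripts $u,v,t$ denote derivatives, and f.p. denotes Hadamard's finite part.

### 2.2 The solution near an edge

Write $x_i=e^{u_i+i\pi/k-i\Delta/2}$ and $\tilde x_j=e^{v_j+i\pi/k+i\Delta/2}$, and set

$$p(u)=\prod_i\tanh\frac{u_i-u}2,\qquad\tilde p(u)=\prod_j\tanh\frac{v_j-u}2.$$

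The BAE become

$$\tilde p(u_i)^2=-e^{ku_i-i\pi\kappa/2},\qquad p(v_j)^2=-e^{kv_j+i\pi\kappa/2}. \tag{2.8}$$

These equations and $|Z|$ keep their form under the reflection

$$u'=\frac{i\pi}2-u,\qquad v'=-\frac{i\pi}2-v,\qquad(\kappa,\nu)\leftrightarrow(\kappa',\nu'). \tag{2.9}$$

The reflection exchanges the two edges of the distribution. We work at the left edge and use primes for the right one.

The construction is motivated by the following observation. Put $f=e^{-ku/2-i\pi\kappa/4}p$ and $g=e^{-ku/2+i\pi\kappa/4}\tilde p$. Then (2.8) says that $f^2+g^2+1=hfg$, with $h$ regular at the roots. For $h=2\cosh\sigma$, this Markov-type relation is solved by $f,g=\sin(\phi\mp i\sigma/2)/\sinh\sigma$. The property $p(u+i\pi)=1/p(u)$ then suggests what $\sigma$ and $\phi$ should be. We now define these functions, and verify the BAE afterwards.

Let $\ell=\kappa'L/k$ and $\ell'=\kappa L/k$, so that $\ell+\ell'=L$ and $\kappa\ell=\kappa'\ell'$. Introduce $t$ by

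$$e^u=2e^{-\ell}\cosh t.$$

The point $t=0$ is the edge $u=\alpha\equiv\log2-\ell$. The strip $0<\mathrm{Im}\,t<\pi/2$ covers the strip $|\mathrm{Im}\,u|<\pi/2$ slit along $[\alpha,\infty)$. Let $\Psi(t)$ be the holomorphic function given by the Poisson integral for

$$\mathrm{Re}\,\Psi=\frac k2u-\log|2\sinh\kappa t|\quad(\mathrm{Im}\,t=0),\qquad\mathrm{Re}\,\Psi=0\quad(\mathrm{Im}\,t=\pi/2), \tag{2.10}$$

normalized to be real on the imaginary axis. We take $\sigma=\kappa t$ and

$$\phi=i\Big[\Psi-\frac k2u+\log(-2i\sinh\kappa t)\Big],\qquad\theta=\phi-\frac{i\kappa t}2,\qquad\tilde\theta=\phi+\frac{i\kappa t}2. \tag{2.11}$$

By (2.10), $\phi$ is real on the real axis. It therefore extends to an odd function that is holomorphic near that axis.

We compute $\phi$ by a Fourier transform in $t$, with frequency $\omega$ and $z=\pi\omega/2$. As finite-part distributions,

$$\log(2\cosh t)\mapsto-\frac\pi{\omega\sinh z},\qquad\log|2\sinh\kappa t|\mapsto-\frac\pi\omega\coth\frac z\kappa. \tag{2.12}$$

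The map from $\mathrm{Re}\,\Psi$ to $\mathrm{Im}\,\Psi_t$ multiplies by $\omega\coth z$. The phase of the logarithm in (2.11) adds $\pi$ to the transform of $\phi_t$. Hence

$$\phi=\frac{k\ell}\pi t+\mathrm{f.p.}\!\int_0^\infty\frac{dz}z\,\Omega(z)\sin\frac{2zt}\pi,\qquad\Omega=1-\coth z\Big(\coth\frac z\kappa-\frac k{2\sinh z}\Big). \tag{2.13}$$

The poles of $\Omega$ lie on the imaginary axis, and near the origin

$$\Omega=\frac{\kappa'-\kappa}{2z^2}+\Omega_0+O(z^2),\qquad\Omega_0=1-\frac\kappa3-\frac1{3\kappa}+\frac k{12}.$$

Extend the integral to the whole line and bend the contour upward. This continues $\phi$ to $\mathrm{Re}\,t>0$ and gives, for bounded $\mathrm{Im}\,t$,

$$\phi=\frac{k\ell}\pi t+\frac{\kappa-\kappa'}{2\pi}t^2+\frac\pi2\Omega_0+O(e^{-c\,\mathrm{Re}\,t}). \tag{2.14}$$

### 2.3 Joining the two edges

Fix a small $\eta>0$ and call $|\mathrm{Re}\,u|\le\eta L$ the middle region. There $t\simeq u+\ell$ and $t+t'\simeq L+i\pi/2$. Adding (2.14) to its reflection gives

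$$\theta+\theta'\simeq\frac k{2\pi}\Big(L^2+\frac{\pi^2}4\Big)+\frac\pi2(\Omega_0+\Omega_0')=\pi(N+1). \tag{2.15}$$

The last equality is what fixes the shift in $\hat N$.

From the left edge through the middle region we have

$$\pi\theta_t=k\ell+(\kappa-\kappa')\,\mathrm{Re}\,t+O(1),$$

whose real part is at least $cL$. So $\theta$ is real along a nearly horizontal curve starting at $\alpha$. On this curve $\mathrm{Im}\,t\approx\kappa\,\mathrm{Re}\,t/(2|\theta_t|)$. It passes exponentially close to $u=i\pi/4$, where we join it to the reflected curve. The result is a curve $\mathcal C$ from $\alpha$ to $\beta=i\pi/2-\alpha'$.

Our trial roots $u_i$ are the points $\theta=\pi,2\pi,\dots$ on the left half of $\mathcal C$ and $\theta'=\pi,2\pi,\dots$ on the right half. By (2.15) these form one sequence of $N$ points, and the exact place where we switch descriptions matters only up to $\simeq$. We set $v_i=\bar u_i$.

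Distinct points among $u_i$, $v_j$ and $v_j+i\pi$ are at least $cL^{-3}$ apart. At leading order the density is $[2\kappa\ell+(\kappa-\kappa')\mathrm{Re}\,u]/\pi^2$ on $-\ell<\mathrm{Re}\,u<\ell'$. Together with the shape of $\mathcal C$, this is the distribution of [2], whose tails have zero length on the line (2.3).

Let $U$ be a smooth tube of small fixed width $\delta$ around $\mathcal C$. We choose $\delta$ so that, in a somewhat wider tube, $\cosh\kappa t$ has no zeros and $\sinh\kappa t$ vanishes only at $\alpha$, and likewise on the right. All our sums are evaluated with the following form of the Abel–Plana formula. On the right half, $\theta$ stands for $\pi(N+1)-\theta'$.

**Lemma.** *Let $F$ be holomorphic and polynomially bounded on $\bar U$. It may be given by different expressions on the left and right, if these agree up to $\simeq$ in the middle region. Then*

$$\sum_iF(u_i)\simeq\frac1\pi\int_{\mathcal C}F\,d\theta-\frac12F(\alpha)-\frac12F(\beta). \tag{2.16}$$

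*(a) If $F$ has a simple pole of residue $\rho$ at a point $u$, at least $L^{-4}$ from the roots, then $-\rho\,\theta_u\cot\theta(u)$ is added on the right. The integral is then the average over paths passing on either side of $u$.*

*(b) If $F$ contains a term $\log\theta$ at the edge, that term contributes $\frac12\log2$ in place of its endpoint value.*

*Proof.* Since $\theta$ is odd in $t$, the form $\cot\theta\,d\theta$ is single-valued in $u$ near $\alpha$. It has residue $1$ at each root and $\frac12$ at each edge. Integrate $F\cot\theta\,d\theta$ around the two halves of $U$, cutting between two roots in the middle region. The integrals along the cut cancel up to $\simeq$.

On $\partial U$ we have $|\mathrm{Im}\,\theta|\ge cL$, so $\cot\theta\simeq-i$ above $\mathcal C$ and $\cot\theta\simeq i$ below it. Collapsing the contour gives (2.16), and a pole of $F$ gives (a). If the pole is close to $\partial U$, we change $\delta$ slightly.

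In the variable $\theta$, the same argument writes the sum minus the integral as integrals of $F(\cot\theta\pm i)$ along vertical lines through the two ends. The edge contributions are therefore local. For $\log\theta$ we may read the contribution from Stirling's formula:

$$\sum_{n\le m}\log\pi n-\frac1\pi\int_0^{\pi(m+1/2)}\log\theta\,d\theta\;\longrightarrow\;\frac12\log2.$$

This proves (b). ∎

### 2.4 Checking the Bethe equations

Consider $\Pi=\Psi-\frac\kappa2(t-\frac{i\pi}2)$. The boundary conditions make it odd about $t=i\pi/2$. As a function of $u$ it therefore obeys $\Pi(u+i\pi)=-\Pi(u)$, and it vanishes as $\mathrm{Re}\,u\to-\infty$. By (2.11), its values above and below the slit are

$$e^{\Pi_\pm}=e^{ku/2+i\pi\kappa/4}\,\frac{e^{\mp i\theta}}{\mp2i\sinh\kappa t}.$$

Thus $\Pi_u$ jumps by $-2i\theta_u$ across the slit and has a pole of residue $-\frac12$ at $\alpha$. An entire antiperiodic function of polynomial growth vanishes, so

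$$\Pi_u(u)=\frac1\pi\int_\alpha^\infty\frac{d\theta(v)}{\sinh(u-v)}-\frac1{2\sinh(u-\alpha)}. \tag{2.17}$$

Now apply the Lemma to $p_u/p=\sum_i1/\sinh(u-u_i)$, for $\mathrm{Re}\,u\le1$ and $|\mathrm{Im}\,u|\le\pi/3$. The summand decays exponentially to the right, so we may drop everything beyond the middle region. What remains is (2.17) with the slit moved to $\mathcal C$. We find $p_u/p\simeq\Pi_u$ outside $U$, and

$$p_u/p\simeq\tfrac12(\Pi_++\Pi_-)_u+\theta_u\cot\theta$$

inside it. To the left of $U$ the error carries an extra factor $e^{\mathrm{Re}\,u-\alpha}$. We can thus integrate from $-\infty$, where $p=e^\Pi=1$. One of $e^{\Pi_\pm}$ dominates exponentially on each side of $\mathcal C$, so the result is

$$p(u)=e^{ku/2+i\pi\kappa/4}\,\frac{\sin\theta}{\sinh\kappa t}\,\big(1+O(e^{-cL})\big). \tag{2.18}$$

This holds for $\alpha-\delta\le\mathrm{Re}\,u\le1$ and $|\mathrm{Im}\,u|\le\pi/3$, at distance $L^{-4}$ or more from the roots. Cauchy's formula on circles of that radius lets us differentiate it, also at the left roots themselves. The conjugate formula holds for $\tilde p$, with $\tilde\theta$ in place of $\theta$ and the opposite phase.

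At a left root, $\sin\tilde\theta=\sin(\theta+i\kappa t)=\pm i\sinh\kappa t$. This gives the first equation in (2.8). The second follows by conjugation, and the right roots follow by reflection. The trial roots therefore solve the BAE with exponentially small relative error.

## 3 The one-loop determinant

We next evaluate $\det\mathbb B$ at the trial roots and show that $\mathbb B^{-1}$ is polynomially bounded. The bound will turn the approximate solution into an exact one.

### 3.1 Reduction to a smooth kernel

Up to signs of rows,

$$\mathbb B=2\begin{pmatrix}\gamma^{-1}&-K\\K^T&\bar\gamma^{-1}\end{pmatrix},\qquad K_{ij}=\frac1{\sinh(u_i-v_j)},$$

where $\gamma$ is diagonal and $\gamma_i^{-1}=\tilde p_u(u_i)/\tilde p(u_i)-k/2$. By (2.18) and its reflection,

$$\gamma_i\simeq\frac{iw}{\theta_u}\Big|_{u_i},\qquad w=\tanh\kappa t\,\tanh\kappa't'. \tag{3.1}$$

The function $w$ has square-root branch points at $\alpha$ and $\beta$. On $\partial U$ we use the single-valued branch that equals (3.1) above $\mathcal C$.

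The Schur complement of the lower block is $\gamma^{-1}(1-\gamma\mathsf K)$, with

$$\mathsf K_{ij}=\frac{m(u_i)-m(u_j)}{\sinh(u_i-u_j)},\qquad m(u)=\sum_l\bar\gamma_l\coth(u-v_l).$$

The diagonal entries are the derivatives $m_u(u_i)$.

To find $m$, apply the conjugate of the Lemma to the function $-iw(v)[\coth(u-v)+1]/\tilde\theta_v$ of $v$. It vanishes at $\alpha$ and decays to the right. For $u$ near the left half of $\mathcal C$, we can truncate the path as before and move it to $\mathcal C$. This gives

$$m\simeq\hat m+\mathrm{const}+\Gamma,\qquad\hat m(u)=\frac1{2\pi i}\oint_{\partial U}w(v)\coth(v-u)\,dv,$$

$$\Gamma=1-iw\cot\tilde\theta\simeq\frac{\sin\theta}{\cosh\kappa t\,\sin\tilde\theta}.$$

The function $\hat m$ is holomorphic and polynomially bounded in a wider tube. At the roots, $\Gamma\simeq0$ and $\gamma_i\Gamma_u\simeq1-w^2$.

Both $m$ and $\hat m$ change sign under the reflection, so the same statements hold on the right half. The two constants agree up to $\simeq$, since both formulas apply at the roots near $\mathrm{Re}\,u=0$. We conclude that

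$$(1-\gamma\mathsf K)_{ij}\simeq w(u_i)^2\big[\delta_{ij}-\hat\gamma(u_i)\hat{\mathsf K}(u_i,u_j)\big], \tag{3.2}$$

where

$$\hat\gamma=\frac i{w\theta_u},\qquad\hat{\mathsf K}(u,v)=\frac{\hat m(u)-\hat m(v)}{\sinh(u-v)}.$$

Both are holomorphic in the tube, and $\hat\gamma(\alpha)\simeq i/(\kappa\theta_t(0))$.

The matrix in brackets has the same determinant as the operator $q\mapsto q-\sum_i\hat{\mathsf K}(\cdot,u_i)\hat\gamma(u_i)q(u_i)$ on the Hardy space of $U$. A polynomial bound on the inverse of the operator gives one for the matrix. By the Lemma, applied in a narrower tube, this operator is approximated by

$$\mathsf Tq(u)=q(u)-\frac i\pi\int_{\mathcal C}\hat{\mathsf K}(u,v)\frac{q(v)}{w(v)}\,dv+\frac12\sum_{r=\alpha,\beta}\hat\gamma(r)\hat{\mathsf K}(u,r)q(r).$$

The error is exponentially small in trace norm, because it is exponentially small as a map into functions holomorphic in a wider tube. Once we know that $\mathsf T^{-1}$ is polynomially bounded, (3.1) and (3.2) give

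$$\log|\det\mathbb B|\simeq\log|\det\mathsf T|+2\sum_i\log|2\theta_u(u_i)|. \tag{3.3}$$

### 3.2 Evaluation of the determinant

We evaluate $\det\mathsf T$ by a Toeplitz factorization, in the manner of operator proofs of Szegő's theorem [11].

Put $s=e^{2(u-\beta)}$, which is one-to-one on $U$, and remove a factor $s^{1/2}$ from $q$. Then $s_\beta=1$ and $|s_\alpha|=16e^{-2L}$. Let $P_+$ and $P_-$ be the Cauchy projections on $\partial U$, onto functions holomorphic inside and onto functions holomorphic outside that vanish at infinity. Since $\hat m=P_+w+\mathrm{const}$, we have

$$P_+\frac w{s-s_1}=\frac{\hat m(s)-\hat m(s_1)}{s-s_1},\qquad P_-\frac qw=\frac i\pi\int_{\mathcal C}\frac{q(s_1)\,ds_1}{w(s_1)(s-s_1)}.$$

It follows that

$$\mathsf Tq=P_+\,w\Big[P_+\frac qw+\sum_r\frac{s_r\hat\gamma(r)q(s_r)}{s-s_r}\Big]. \tag{3.4}$$

Write $w=w_0e^V$, where $w_0=\sqrt{(s-s_\alpha)(s-1)}$ behaves as $s$ at infinity and $V$ is holomorphic in $U$. Expanding at the edges gives, with exponentially small relative errors,

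$$e^{2V(\alpha)}=-\frac{\kappa^2}{s_\alpha},\qquad e^{2V(\beta)}=-\kappa'^2. \tag{3.5}$$

The numbers $\varepsilon_r=s_r\hat\gamma(r)e^{2V(r)}$ are therefore

$$\varepsilon_\alpha\simeq\frac\kappa{i\theta_t(0)},\qquad\varepsilon_\beta\simeq\frac{\kappa'}{i\theta'_{t'}(0)}.$$

For holomorphic $\chi$ and a number $\lambda$, define $J(\chi,\lambda)=P_+(w_0\chi)+\lambda$. This map is invertible. Indeed, $J(\chi,\lambda)=q$ is solved by $\chi=P_+(q/w_0)$ and the constant $\lambda=P_+w_0P_-(q/w_0)$. Using $P_+[w_0/(s-s_r)]=1$, equation (3.4) factorizes as

$$\mathsf T=J\,(e^V\oplus1)\,\mathsf M\,J^{-1}e^{-V}, \tag{3.6}$$

where

$$\mathsf M(\chi,\lambda)=\Big(\chi+\sum_r\varepsilon_rq_r\psi_r,\ \sum_r\varepsilon_rq_r\Big),\qquad q_r=J(\chi,\lambda)(s_r),\qquad\psi_r=\frac{e^{-V(r)}-e^{-V}}{s-s_r}.$$

Thus $\det\mathsf T=\det(e^Xe^{-V})\det\mathsf M$, with $X=J(V\oplus0)J^{-1}$.

For the first factor, $X-V=-P_+w_0VP_-w_0^{-1}$ has an analytic kernel and is trace class. Differentiating $\log\det(e^{\tau X}e^{-\tau V})$ in $\tau$ gives

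$$\log\det(e^Xe^{-V})=\mathrm{tr}(X-V)=-\frac1{2\pi i}\oint\frac{d(w_0V)}{w_0}=-\frac{V(\alpha)+V(\beta)}2. \tag{3.7}$$

In the trace we replaced $P_+(w_0V)$ by $w_0V$, since the remaining part integrates to zero at infinity.

For the second factor, $\mathsf M-1$ has rank at most three. Set

$$b_{r\bar r}=(P_+w_0\psi_{\bar r})(s_r)=e^{-V(\bar r)}-\frac1{2\pi i}\oint\frac{w_0^2\,ds}{w\,(s-s_r)(s-s_{\bar r})},\qquad r,\bar r\in\{\alpha,\beta\}.$$

The $3\times3$ determinant is

$$\begin{aligned}\det\mathsf M&=\varepsilon_\alpha+\varepsilon_\beta+\varepsilon_\alpha\varepsilon_\beta(b_{\alpha\alpha}+b_{\beta\beta}-b_{\alpha\beta}-b_{\beta\alpha})\\&=\varepsilon_\alpha\varepsilon_\beta\Big[\frac1{\varepsilon_\alpha}+\frac1{\varepsilon_\beta}+\frac{1-s_\alpha}{2\pi i}\oint\frac1w\,d\log\frac{s-s_\alpha}{s-1}\Big].\end{aligned}$$

On the left half of the contour the last differential is $\simeq2\coth t\,dt$, and on the right half it is $\simeq-2\coth t'\,dt'$. Splitting the contour at $u=i\pi/4$, the bracket becomes

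$$i\Big[\frac{\theta_t(0)}\kappa+\frac2\pi\,\mathrm{f.p.}\!\int_0^{\ell+i\pi/4}\coth t\coth\kappa t\,dt\Big]+(\text{reflection}).$$

On the other hand, (2.13) gives

$$\frac{\theta_t(0)}\kappa=\frac{k\ell}{\pi\kappa}-\frac i2-\frac2\pi\,\mathrm{f.p.}\!\int_0^\infty(\coth t\coth\kappa t-1)\,dt.$$

The integrals cancel, and the left edge contributes $i\ell(2+k/\kappa)/\pi$. The two edges add up to $ik^2L/(\pi\kappa\kappa')$. Combining this with (3.5) and (3.7), we obtain

$$\log|\det\mathsf T|\simeq-\frac L2+\log\frac{2k^2L}{\pi\sqrt{\kappa\kappa'}}-\log|\theta_t(0)\,\theta'_{t'}(0)|. \tag{3.8}$$

### 3.3 Existence of the exact solution

Let $\mathcal H_\mu$ be the Hardy space with norm $\||s|^\mu q\|_{L^2(\partial U,|du|)}$. The original space for $\mathsf T$ is $\mathcal H_{1/2}$. For $0\le\mu\le1$ the projection $P_+$ has norm $O(L)$ with this weight, because the weighted kernel $|s|^\mu|s_1|^{1-\mu}/|s-s_1|$ is bounded away from the diagonal. On $\partial U$, both $|w_0|$ and $|e^{-V}|$ are comparable to $|s|^{1/2}$. Hence every map in the factorization (3.6),

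$$\mathcal H_{1/2}\xrightarrow{e^{-V}}\mathcal H_0\xrightarrow{J^{-1}}\mathcal H_{1/2}\oplus\mathbb C\xrightarrow{\ \mathsf M\ }\mathcal H_{1/2}\oplus\mathbb C\xrightarrow{e^V\oplus1}\mathcal H_1\oplus\mathbb C\xrightarrow{\ J\ }\mathcal H_{1/2},$$

is polynomially bounded together with its inverse. For $\mathsf M^{-1}$ this follows from Cramer's rule: the rank three part is polynomially bounded, and $|\det\mathsf M|$ is of order $1/L$.

So $\mathsf T^{-1}$ is polynomially bounded. This justifies (3.3) and, through the Schur complement, gives the same kind of bound for $\mathbb B^{-1}$.

Within distance $L^{-4}$ of the trial roots, the logarithms of the BAE have polynomially bounded second derivatives. Their values at the trial roots are exponentially small. The Newton–Kantorovich theorem therefore gives an exact solution within distance $O(e^{-cL})$, at which $\det\mathbb B\ne0$. The gradient of $\log|Z|$ is polynomially bounded between the two configurations, so we may evaluate $\log|Z|$ at the trial roots.

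## 4 The constant term

### 4.1 The index as a single sum

For $v_j=\bar u_j$, the powers of $|x_i|$ in (2.2) cancel, and

$$|Z\det\mathbb B|=\prod_i\frac{\prod_{j\ne i}|2\sinh\frac12(u_i-u_j)|^2}{\prod_j|2\sinh\frac12(u_i-v_j)|^{2\nu'/k}\,|2\cosh\frac12(u_i-v_j)|^{2\nu/k}}.$$

The $i$th factor equals $|p_u|^2\,|\tilde p|^{-2\nu'/k}\,e^{2\mathrm{Re}\,\Lambda}$ at $u=u_i$, where

$$\Lambda(u)=\sum_j\log\frac{\cosh\frac12(u-u_j)}{\cosh\frac12(u-v_j)}.$$

On the left half, apply the Lemma to $\Lambda_u=\sum_j[(1+e^{u_j-u})^{-1}-(1+e^{v_j-u})^{-1}]$. The terms at $\alpha$ cancel, and $d\theta-d\tilde\theta=-i\kappa\,dt$. Hence

$$\Lambda_u\simeq-\frac{i\kappa}\pi\int_0^\infty\frac{\cosh t\,d\tau}{\cosh t+\cosh\tau}=-\frac{i\kappa}\pi\,t\coth t.$$

Since $du=\tanh t\,dt$ and $\mathrm{Re}\,\Lambda=0$ for real $u$, we get $2\,\mathrm{Re}\,\Lambda\simeq\mathrm{Re}(-i\kappa t^2/\pi)$.

Inserting (2.18) and (3.3), the factors of $\theta_u$ cancel. We are left with

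$$\log|Z|\simeq\sum_i\mathrm{Re}\,Y(u_i)-\log|\det\mathsf T|,\qquad Y=\nu u-2\log(2\sinh\kappa t)-\frac{i\kappa}\pi t^2, \tag{4.1}$$

where the reflected function $Y'$ is used on the right half.

In the middle region, up to an imaginary constant,

$$Y+i\theta\simeq\nu u-\frac32\kappa t-\frac{ik}{2\pi}u^2.$$

The right side is invariant under the reflection, again up to an imaginary constant. So the holomorphic continuations of $\mathrm{Re}\,Y$ and $\mathrm{Re}\,Y'$ off $\mathcal C$ agree up to $\simeq$, and the Lemma applies to them. Near the edge, $Y$ is $-2\log\theta$ plus an even function of $\theta$. The sum in (4.1) is therefore $\simeq S+S'$, with

$$S=\frac1\pi\,\mathrm{Re}\int_0^{\ell+i\pi/4}Y\,\theta_t\,dt-\frac{\nu\alpha}2+\log\frac\kappa{|\theta_t(0)|}. \tag{4.2}$$

### 4.2 The integral

We integrate from $0$ to $\ell$ and then to $\ell+i\pi/4$. Write $Y$ and $\theta_t$ as their large-$t$ polynomials plus real, exponentially decaying remainders $\rho_1$ and $\rho_2$. The product of the polynomials gives

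$$\begin{aligned}&\frac1\pi\mathrm{Re}\int_0^{\ell+i\pi/4}\Big[\nu(t-\ell)-2\kappa t-\frac{i\kappa}\pi t^2\Big]\Big[\frac{k\ell+(2\kappa-k)t}\pi-\frac{i\kappa}2\Big]dt\\&\qquad=-\frac{\ell^3}{3\pi^2}\big[\nu(k+\kappa)+k\kappa+3\kappa^2\big]-\frac{\kappa\ell(5k+6\nu)}{96}.\end{aligned}$$

The terms containing a remainder are supported on the real segment, up to $\simeq$, and can be integrated to infinity. We have

$$\int_0^\infty\rho_1\,dt=\frac{\pi^2\nu}{24}+\frac{\pi^2}{6\kappa},\qquad\int_0^\infty\rho_2\,dt=\frac\pi2\Omega_0.$$

The terms proportional to $\ell$ therefore contribute

$$\ell\Big[-\frac\nu2+\frac{\nu\kappa}6+\frac{k+\nu}{6\kappa}\Big].$$

The terms independent of $\ell$ follow from Parseval's identity with (2.12) and (2.13). No polynomial product is counted twice, because $\mathrm{f.p.}\int_0^\infty\omega^{-4}d\omega=0$. With the notation $\langle F\rangle=\frac14\int_{\mathbb R+i0}F(z)\,dz/z$, they contribute

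$$I=\Big\langle\Omega(z)\Big(2\coth\frac z\kappa-\frac\nu{\sinh z}\Big)\Big\rangle. \tag{4.3}$$

Using $\alpha=\log2-\ell$, we arrive at

$$S\simeq-\frac{\ell^3}{3\pi^2}\big[\nu(k+\kappa)+k\kappa+3\kappa^2\big]+\frac{(k+\nu)\ell}{6\kappa}+\frac{5\kappa\ell(2\nu-k)}{96}+I-\frac\nu2\log2+\log\frac\kappa{|\theta_t(0)|}. \tag{4.4}$$

It remains to express $I$ through $A$. Apply Parseval's identity to (2.5), using (2.12) and

$$\frac{|t|}{e^{k|t|}-1}\mapsto\frac1{\omega^2}-\frac{\pi^2}{k^2\sinh^2(\pi\omega/k)}.$$

The two cross terms, evaluated by residues, cancel the $\zeta(3)$ terms in (2.5). This leaves, for every $k>0$,

$$A(k)=\Big\langle\frac{\coth(kz/2)}{\sinh^2z}\Big\rangle.$$

Next expand the integrand of (4.3) as

$$2\Big(\coth\frac z\kappa-\coth z\Big)-\frac\nu{\sinh z}-\frac{2\coth z}{\sinh^2(z/\kappa)}+(k+\nu)\coth\frac z\kappa\,\frac{\cosh z}{\sinh^2z}-\frac{k\nu}2\frac{\cosh z}{\sinh^3z}.$$

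The first two terms give $-\log\kappa$ and $\frac\nu2\log2$. The third gives $-2A(2\kappa)$. In the fourth we use

$$\frac{\cosh z}{\sinh^2z}=\frac1{2\sinh^2(z/2)}-\frac1{\sinh^2z},$$

and the last is proportional to $A(2)=-\zeta(3)/(2\pi^2)$. Thus

$$I-\frac\nu2\log2+\log\kappa=E(\kappa,\nu)+\frac{\zeta(3)}{4\pi^2}k\nu. \tag{4.5}$$

Finally we add (4.4) to its reflection and subtract (3.8).

- The factors $\theta_t(0)$ and $\theta'_{t'}(0)$ cancel.
- The terms with denominator $96$ cancel, because $\kappa\ell=\kappa'\ell'$ and $\nu+\nu'=k$.
- The cubic terms add up to $-(\nu\kappa'+\nu'\kappa)L^3/(3\pi^2)$.
- The remaining linear terms, together with $L/2$ from (3.8), give the second term of (2.6).
- The logarithm in (3.8) contributes

$$-\log\frac{2k^2L}{\pi\sqrt{\kappa\kappa'}}=-\frac12\log\hat N+\frac12\log\frac{\kappa\kappa'}{8k^3}.$$

With (4.5), this is (2.6) and (2.7), and the Theorem is proved. ∎

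## 5 Discussion

At the superconformal point $\kappa=\kappa'=k/2$ the fluxes drop out of (2.7), which becomes

$$f_0=-4A(k)-3kA\Big(\frac4k\Big)+\frac{3k}2A\Big(\frac8k\Big)+\frac{\zeta(3)}{4\pi^2}k^2-\frac12\log k-\frac52\log2.$$

This is equation (42) of [7]. The constant of [6, 8] is larger by $\log k$, since it includes the $k$ solutions related by a common rotation of $x_i$ and $\tilde x_j$ through a $k$th root of unity.

At $k=1$ we find

$$f_0=\frac{21\zeta(3)}{16\pi^2}-\frac{37}8\log2\approx-3.0460,$$

to be compared with the fitted value $-3.0466$ in [3]. Expanding (2.6) also gives the coefficient $\frac\pi{\sqrt{2k}}(\frac{k^2}{24}+\frac43)$ of $N^{1/2}$ that was proposed there.

Away from the superconformal point, the expansions of $A$ at large and small argument give, with $d=\Delta/\pi$ and $\varphi(d)=-2+11d-8d^2$,

$$f_0=-\frac{\zeta(3)}{8\pi^2}k^2\big[(n_1+n_2)\varphi(d)+(n_3+n_4)\varphi(1-d)\big]+\frac16\log k+O(1).$$

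These two terms agree with equations (27) and (28) of [7], restricted to our line. Formula (2.7) completes them at finite $k$.

The derivation also locates the logarithm. Each edge supplies a factor $\theta_t(0)\sim\sqrt N$ to both the sum (4.2) and the determinant (3.8), and these factors cancel. What survives is the single power of $L$ in the bracket of $\det\mathsf M$. It comes from a zero mode of the continuum operator, which is lifted by the discreteness of the roots at the edges.

The result extends directly to horizons of genus $g\ne1$. There a vacuum contributes $Z^{1-g}$, evaluated at fluxes $n_a/(1-g)$ [12], and our proof holds for real fluxes.

Several questions remain open. Off the line (2.3) the distribution develops tails, the quadratic relation of section 2.2 fails, and we have not determined the constant. We have bounded the exponentially small terms without computing them, and our estimates are not uniform in $k$ or as $\Delta$ approaches $0$ or $\pi$. On the gravity side, integral formulas for constants of this kind have recently been obtained from the one-loop index of eleven-dimensional supergravity [13, 14]. The dependence of (2.7) on $\Delta$ and the fluxes gives a test of that approach for black holes, which we have not carried out.
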